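\documentclass[11pt]{amsart}

\title{Why is every toric threefold an M-variety?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ztwo}{\Z/2}

\begin{document}

\begin{abstract}
  A real algebraic variety is an M-variety when its real and complex loci
  have the same total mod~$2$ Betti number, computed with closed supports.
  Bihan, Franz, McCrory and van Hamel proved, by comparing two spectral
  sequences, that all toric varieties of dimension at most~$3$ have this
  property. We give a short direct proof, which makes any cycle invariant
  under conjugation by straightening it one torus orbit at a time.
  A supplement recovers Sine's theorem in dimension~$4$.
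\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $X=X(\C)$ be a complex algebraic variety defined over~$\R$.
Complex conjugation is an involution~$c$ of~$X$ whose fixed points form the
real locus~$X(\R)$. Write $b_k$ for the dimension of the $k$-th homology group
with closed supports (Borel--Moore homology) and coefficients in~$\Ztwo$.
The two loci are related by the Smith--Thom inequality
\begin{equation*}
  \sum_k b_k(X(\R))\le\sum_k b_k(X(\C)),
\end{equation*}
and one speaks of an \emph{M-variety} when the two sides agree.

Toric varieties, with their standard real structure, supply many examples.
Bihan, Franz, McCrory and van Hamel~\cite{BFMH} conjectured that all of them
are M-varieties. Franz~\cite{Franz} confirmed this for nonsingular ones,
but Hower~\cite{Hower} found a projective counterexample of dimension~$6$.
Our subject is the main theorem of~\cite{BFMH}, which we prove anew in
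Section~\ref{sec:straighten}.

\begin{thm}[Bihan--Franz--McCrory--van Hamel]\label{main}
  Every toric variety of dimension at most~$3$ is an M-variety for homology
  with closed supports. Neither smoothness nor completeness is assumed.
\end{thm}

The original proof starts from the spectral sequence of the orbit filtration
of~$X(\C)$ and the description of its first differential due to
Fischli~\cite{Fischli} and Jordan~\cite{Jordan}. It constructs a second
spectral sequence, for~$X(\R)$, by filtering the group algebras of $2$-tori
by powers of their augmentation ideals. It then identifies a page of one
with a page of the other, shows that the higher differentials of the real
spectral sequence vanish, and concludes by Smith theory.
Sine~\cite{Sine} extended the theorem to dimension~$4$ with the same
apparatus. We know of no other proof.

Of these steps we keep only the last. By the Smith sequence, it suffices to
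represent every homology class of~$X(\C)$ by a conjugation-invariant cycle.
We do this by a single induction over the orbits, whose input is that
in a compact torus of dimension at most~$3$ every non-zero homogeneous
class is the class of a subtorus. No spectral sequence occurs,
no boundary map between orbits is computed, and the homology of~$X(\R)$
is never analysed. Section~\ref{sec:four}, which is not needed for
Theorem~\ref{main}, carries the argument over to dimension~$4$.

Two ingredients have close precedents. The criterion of invariant cycles
is classical, and it is applied in~\cite[\S4]{BFMH} to nonsingular complete
toric varieties, whose homology is generated by orbit closures.
The use of subtori as representatives parallels the use of subgroups of
$2$-tori as chains on~$X(\R)$ in~\cite[\S\S6--7]{BFMH} and especially
in~\cite[\S3]{Sine}.


\section{Preliminaries}
\noindent
Throughout, chains and homology have closed supports and coefficients
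in~$\Ztwo$.

We compute the homology of a locally compact semialgebraic set~$Y$ from the
usual complex~$C_*(Y)$ of semialgebraic chains; see
\cite[\S11.7]{BCR} and~\cite[Appendix]{MP}. (The complex points of any variety,
quasi-projective or not, can be regarded as such a set~\cite{Robson}.)
A $k$-chain is a semialgebraic subset of dimension at most~$k$, taken modulo
subsets of smaller dimension, and addition is symmetric difference.
To form its boundary, one triangulates its closure in~$Y$ and keeps the
$(k-1)$-simplices adjacent to an odd number of $k$-simplices.
A chain \emph{lies in}~$Z\subset Y$ if it has a representative contained
in~$Z$. The boundary commutes with inclusions of closed subsets and with
restrictions to open subsets.

\medbreak

The facts we need about a toric variety~$X$ of dimension~$n$ are
in~\cite[\S3.1, \S4.1]{Fulton}. The torus~$(\C^*)^n$ acts on~$X$ with finitely
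many orbits, exactly one of which has dimension~$n$. Each orbit~$O$ has a
distinguished real point, which identifies it with a quotient
torus~$(\C^*)^p$, conjugation acting coordinatewise. We call $p$ the dimension
of the orbit; for chains and other semialgebraic sets, dimension means real
dimension. In polar coordinates,
\begin{equation*}
  O=T_O\times O^+,\qquad T_O\simeq(S^1)^p,\qquad O^+\simeq(\R_{>0})^p,
\end{equation*}
where $T_O$ is a quotient of the compact torus~$T=(S^1)^n$.
The union~$X^+$ of all the~$O^+$ is closed in~$X$: in each affine toric chart
it is the set where all monomials are real and non-negative.
We write $P<O$ if $P$ is an orbit in~$\overline O\setminus O$.
In that case $P$ has smaller dimension than~$O$, and the map~$T\to T_P$
factors through~$T_O$.

A chain~$z$ on~$X$ is the sum of its \emph{components}~$z_O=z\cap O$.
Let $\partial$ denote the boundary in~$X$ and $\partial_P$ the boundary in the
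orbit~$P$. Since $\partial z_O$ lies in~$\overline O$, the $P$-component of the
equation~$\partial z=0$ reads
\begin{equation}\label{eq:cycle}
  \partial_P z_P=\sum_{O>P}(\partial z_O)_P.
\end{equation}


\section{Betti numbers and invariant cycles}
\noindent
The following criterion is standard Smith theory
(\textit{cf.}~\cite[Chapter~III]{Bredon}). We include the proof to cover
closed supports.

\begin{lemma}\label{smith}
  Let $X$ be a toric variety. If every class in~$H_*(X)$ contains a
  $c$-invariant cycle, then $X$ is an M-variety.
\end{lemma}

\begin{proof}
  In each orbit~$(\C^*)^p$, take the non-real points whose first non-real
  coordinate has positive imaginary part. Together they form a semialgebraic
  set~$U$ with $X=X(\R)\sqcup U\sqcup c(U)$. Hence the complex of invariant
  chains is~$C_*(X(\R))\oplus D$, where $D=(1+c)\,C_*(X)$, and the sequence
  \begin{equation*}
    0\longrightarrow C_*(X(\R))\oplus D\longrightarrow C_*(X)
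    \xrightarrow{1+c} D\longrightarrow 0
  \end{equation*}
  is exact. By hypothesis the inclusion is surjective in homology, so for
  each~$k\in\Z$ we get an exact sequence
  \begin{equation*}
    0\to H_{k+1}(D)\to H_k(X(\R))\oplus H_k(D)\to H_k(X)\to 0.
  \end{equation*}
  The complex~$D$ is bounded, so the~$H_k(D)$ are finite-dimensional by
  descending induction. When we add up dimensions over all~$k$, their
  contributions cancel.
\end{proof}


\section{Cylinders in torus orbits}
\noindent
By a \emph{subtorus} of a compact torus we mean a closed connected subgroup,
possibly trivial. A \emph{cylinder} in an orbit~$O$ is a set of the
form~$S\cdot O^+$, where $S$ is a subtorus of~$T$. Since every subtorus
of~$T_O$ is the image of a subtorus of~$T$, the cylinders are exactly the
products of subtori of~$T_O$ with~$O^+$. They are connected semialgebraic
manifolds, closed in~$O$. They are also $c$-invariant, because
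\begin{equation*}
  c(t\cdot x)=t^{-1}\cdot x\qquad\text{for $t\in T$ and $x\in O^+$.}
\end{equation*}

\begin{lemma}\label{orbit}
  Let $O$ be an orbit of dimension~$p$.
  \begin{enumerate}
  \item[(a)] If $p\le3$, every non-zero class in~$H_k(O)$ is the class of a
    single $k$-dimensional cylinder.
  \item[(b)] A $j$-chain that is a boundary in~$O$ and lies in a cylinder of
    dimension at most~$j$ is zero.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Taking the product with~$O^+\simeq\R^p$ gives an isomorphism
  $H_q(T_O)\to H_{q+p}(O)$, under which subtori correspond to cylinders.

  (a) For $q=0$ and~$q=p$, use the trivial subtorus and~$T_O$ itself.
  A non-zero class of degree~$1$ is given by a non-zero
  vector~$a\in\{0,1\}^p$, and it is represented by the
  circle~$\{(t^{a_1},\dots,t^{a_p})\mid t\in S^1\}$.
  A non-zero class of degree~$p-1$ is Poincar\'e dual to such a vector~$a$
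  in~$H^1(T_O)$, and it is represented by the
  subtorus~$\{t_1^{a_1}\cdots t_p^{a_p}=1\}$.
  For $p\le3$ there are no other degrees.

  (b) As the cylinder is a connected manifold of dimension at most~$j$,
  the only non-zero $j$-cycle that can lie in it is the cylinder itself.
  This is not a boundary: a subtorus is a direct factor of~$T_O$, so its
  class in~$H_*(T_O)$ is non-zero.
\end{proof}

\begin{lemma}\label{closure}
  If $P<O$, the closure of a cylinder~$S\cdot O^+$ meets~$P$ inside the
  cylinder~$S\cdot P^+$, and $\dim(S\cdot P^+)<\dim(S\cdot O^+)$.
\end{lemma}

\begin{proof}
  The set~$S\cdot X^+$ is closed because $S$ is compact and $X^+$ is closed.
  It contains~$S\cdot O^+$ and meets~$P$ in~$S\cdot P^+$.
  For the inequality, note that $\dim P^+<\dim O^+$ and that the image of~$S$
  in~$T_P$ is a quotient of its image in~$T_O$.
\end{proof}


\section{Straightening the cycles}\label{sec:straighten}
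\noindent
Call a component of a $k$-chain \emph{straight} if it is zero or a
$k$-dimensional cylinder.

\begin{proposition}\label{straight}
  On a toric variety of dimension~$n\le3$, every $k$-cycle~$z$ is homologous
  to one all of whose components are straight.
\end{proposition}

\begin{proof}
  We go through the orbits one at a time, in order of decreasing dimension.
  When we reach~$P$, each non-zero component~$z_O$ with~$O>P$ is already a
  $k$-dimensional cylinder~$S_O\cdot O^+$.
  By~\eqref{eq:cycle} and Lemma~\ref{closure}, the boundary~$\partial_Pz_P$
  lies in the union of the corresponding cylinders~$S_O\cdot P^+$, and these
  have dimension at most~$k-1$.

  This union is empty or a single cylinder. Indeed, if $\dim P\ge n-1$, there
  is at most one orbit~$O>P$. Otherwise $\dim P\le1$, and the only cylinders
  in~$P$ are $P^+$ and~$P$, which are nested.
  So $\partial_Pz_P=0$ by Lemma~\ref{orbit}(b).

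  By Lemma~\ref{orbit}(a) there is now a $(k+1)$-chain~$w$ in~$P$ such that
  $z_P+\partial_Pw$ is straight. Regard $w$ as a chain on~$X$ and replace $z$
  by~$z+\partial w$. This straightens the component in~$P$. The only other
  components affected are in orbits~$Q<P$, which come later.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  By Proposition~\ref{straight}, every homology class of~$X$ contains a sum of
  cylinders. Cylinders are $c$-invariant, so Lemma~\ref{smith} applies.
\end{proof}


\section{Invariant cycles in dimension~4}\label{sec:four}
\noindent
In dimension~$4$ the induction needs extra care at the open orbit and at the
orbits of dimension~$2$. For the latter we use, as does Sine~\cite{Sine},
that a two-dimensional cone of a fan has exactly two rays.

\begin{thm}[Sine]
  Every toric variety~$X$ of dimension~$4$ is an M-variety for homology with
  closed supports.
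\end{thm}

\begin{proof}
  For $X=(\C^*)^4$ both Betti sums are~$16$. Otherwise the fan has a ray,
  so the open orbit~$\C^*\times(\C^*)^3$ is contained in an affine toric
  chart~$\C\times(\C^*)^3$. Let $z$ be a $k$-cycle on~$X$; by
  Lemma~\ref{smith} it suffices to find an invariant cycle homologous to it.
  By the K\"unneth formula and Lemma~\ref{orbit}(a), the restriction of~$z$ to
  the chart is homologous to zero or to~$\C\times B$, with $B$ a cylinder
  in~$(\C^*)^3$. Its restriction to the open orbit is then homologous to zero
  or to the cylinder~$\C^*\times B$, so this component can be straightened.
  Next we straighten the components in the orbits of dimension~$3$, exactly as
  in Proposition~\ref{straight}.

  Let $P$ be an orbit of dimension~$2$. As before, $\partial_Pz_P$ lies in a
  finite union of cylinders of dimension at most~$k-1$, and those of smaller
  dimension may be dropped. If $k\ne4$, then $P$ contains at most one cylinder
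  of dimension~$k-1$. So $\partial_Pz_P=0$ by Lemma~\ref{orbit}(b), and the
  induction runs to its end.

  Suppose that $k=4$. Orbits of dimension at most~$1$ carry no $4$-chains, so
  it is enough to show that each such~$z_P$ is already invariant.
  The open orbit contributes nothing to~\eqref{eq:cycle}: its component is
  zero or its positive part, and $\dim P^+=2$.
  There are two other orbits~$O>P$, both of dimension~$3$.
  For each of them, $\partial z_O$ is a cycle lying
  in~$\overline O\setminus O$, where $P$ is open. Hence $(\partial z_O)_P$ is
  a cycle of~$P$, and by Lemma~\ref{closure} it is zero or a three-dimensional
  cylinder. Since a single cylinder does not bound, $\partial_Pz_P$ is zero or
  the sum of two distinct cylinders.

  In the first case $z_P$ is $0$ or~$P$, hence invariant.
  In the second, $z_P+c\,z_P$ is a $4$-cycle of~$P$, hence again $0$ or~$P$.
  Take logarithmic coordinates~$(\theta,u)\in\R^2\times\R^2$ near the identity
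  of~$P=T_P\times P^+$, so that $c(\theta,u)=(-\theta,u)$.
  The two cylinders become two distinct hyperplanes
  containing~$\{\theta=0\}$. They cut out four sectors, and since $z_P$ has
  their sum as its boundary, it consists locally of two opposite sectors.
  These are exchanged by~$c$. Thus $z_P+c\,z_P$ vanishes near the identity,
  and so it is zero.
\end{proof}


\end{document}
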